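\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\intt}{{\rm int\,}}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Classifying Lagrangian toric fibers in products of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the toric fibers of a product of any number of $2$-spheres, with arbitrary areas, up to Hamiltonian isotopy. Two fibers are isotopic if and only if three explicit invariants agree, and they are then joined by a chain of symmetric probes. This proves a conjecture of Brendel for these manifolds. From dimension six on the classification needs a new obstruction: if a fiber has as a factor the equator of a sufficiently small sphere, then the Maslov class of that factor is an invariant. We derive this from the Hopf invariants of certain loops of perturbed holomorphic discs.
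\end{abstract}

\maketitle

\section{Introduction}

The regular fibers of the moment map of a toric manifold are Lagrangian tori, and it is natural to ask which of them can be carried to one another by a Hamiltonian isotopy. In this paper we answer the question for products of spheres. We begin with the notation and the simplest cases.

Let $X=S^2\times\dots\times S^2$, where the $i$th of the $n$ factors has area $2a_i$. Its moment polytope is the box $\De=\prod_i[0,2a_i]$. The fiber $L_u$ over $u\in\intt\De$ is a product of circles, the $i$th of which cuts its sphere into discs of areas $u_i$ and $2a_i-u_i$. We call the $i$th factor {\it equatorial} if $u_i=a_i$, and write $L_u\cong L_{u'}$ if the two fibers are Hamiltonian isotopic.

\smallskip\noindent
$\bullet$ When $n=1$, area considerations show that $L_u\cong L_{u'}$ only for $u'=u$ and $u'=2a_1-u$.

\smallskip\noindent
$\bullet$ When $n=2$, a point $u$ lies on the boundary of a rectangle whose sides are all at the same distance from those of $\De$. The fibers isotopic to $L_u$ are found by playing billiards in this rectangle in the diagonal directions.

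\smallskip
The first classification of this kind was Chekanov's \cite{Ch1}, for product tori in $\C^n$. Chekanov--Schlenk \cite{CS} extended it to small product tori in Darboux charts of tame aspherical manifolds, and Shelukhin--Tonkonog--Vianna \cite{STV} treated $\C P^2$. Brendel \cite[Question~1.1]{Br} posed the problem for general toric manifolds. He showed that isotopies can be built from {\it symmetric probes}, a variant due to Abreu--Borman--McDuff \cite{ABM} of the probes of McDuff \cite{McD}, and conjectured that these account for all isotopic pairs of fibers \cite[Conjecture~1.3]{Br}. He checked this in several examples, including monotone $S^2\times S^2$. The billiard description above, which covers all forms on $S^2\times S^2$, is due to Brendel--Kim \cite{BK}. To our knowledge no classification has appeared for $n\ge3$.

Our invariants are as follows. Put $d_i(u)=\min(u_i,2a_i-u_i)$ and
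$$
d=d(u)=\min\{d_i(u)\,:\,u_i\ne a_i\}.
$$
Thus $d(u)$ is the distance to $\p\De$ when the equatorial factors are ignored; it is infinite only at the center of $\De$. Suppose that $d<\infty$. Call the $i$th factor {\it large} if $a_i>d$ and {\it small} if $a_i<d$. Every factor that is not large is equatorial. For the large factors set
$$
w_i=2(a_i-d),\qquad \delta_i=d_i(u)-d\in[0,w_i/2],
$$
and let $\Ga_0\subset\R$ be the group generated by the $w_i$. Let $m(u)\ge1$ be the number of $\delta_i$ that vanish. The remaining $\delta_i$, say $p$ in number, form a vector
$$
\delta(u)\in(\R/\Ga_0)^p .
$$

\begin{thm}\label{thm:main}
The central fiber is not symplectomorphic to any other fiber. For any two noncentral points $u,u'\in\intt\De$ the following are equivalent.
\begin{itemize}
\item[(i)] $L_u\cong L_{u'}$.
\item[(ii)] Some symplectomorphism of $X$ that acts trivially on $H_2(X)$ takes $L_u$ to $L_{u'}$.
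\item[(iii)] $u$ and $u'$ are joined by a chain of symmetric probes.
\item[(iv)] $d(u)=d(u')$, $m(u)=m(u')$, and $\delta(u')\in\GL(p,\Z)\,\delta(u)$.
\end{itemize}
\end{thm}

The last condition is easy to test. The $\GL(p,\Z)$-orbit of $\delta$ is determined by the subgroup $Q\subset\R/\Ga_0$ that its entries generate, together with the element $\pm\delta_1\wedge\dots\wedge\delta_p$ of $\bigwedge^pQ$; see \cite[\S3]{BJP}. We do not need this fact below.

The small factors contribute nothing to the invariants, and the main difficulty is to prove that they really are inert. For a fiber $L$, let $\mu_j:H_2(X,L)\to\Z$ be the pullback of the Maslov class under projection to the $j$th factor. Any symplectomorphism preserves the sum $\mu=\sum\mu_j$. We show that it preserves some of the summands as well.

\begin{prop}\label{prop:mu}
Let $u$ be noncentral, and let $\phi$ be a symplectomorphism that acts trivially on $H_2(X)$ and takes $L_u$ to $L_{u'}$. Then $\phi^*\mu_j=\mu_j$ for every small factor $j$.
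\end{prop}

\begin{example}\rm
Take $(a_1,a_2,a_3)=(1,12,12)$, $u=(1,2,3)$ and $u'=(1,2,4)$. Then $d=2$, $\Ga_0=20\Z$, $\delta(u)=1$ and $\delta(u')=2$, so that $L_u\not\cong L_{u'}$. The obstructions in \cite{Br} do not see this. Indeed, if $e_i$ is the disc of area $u_i$ or $u_i'$ in the $i$th factor, then
$$
e_1\mapsto e_1,\qquad e_2\mapsto e_2,\qquad e_3\mapsto e_3-e_2+e_1
$$
defines an isomorphism $H_2(X,L_u)\to H_2(X,L_{u'})$ that fixes $H_2(X)$ and preserves the area, the Maslov class and the discs of least area. Further, by Theorem~\ref{thm:main},
$$
L_{(1-t,\,2,\,3)}\cong L_{(1-t,\,2,\,4+t)}\qquad\mbox{for all }0<t<1 .
$$
\end{example}

Since adding a factor with $a_i\le d$ changes none of the invariants, Theorem~\ref{thm:main} also gives a cancellation law.

\begin{cor}
Let $K,K'$ be toric fibers in a product of spheres, and let $E$ be the equator of a sphere of area $2a$, where $a\le d(K)$. Then $E\times K\cong E\times K'$ if and only if $K\cong K'$.
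\end{cor}

The isotopies are constructed in \S\ref{s:probe}. The obstructions come from the perturbed Cauchy--Riemann equation of Gromov \cite{Gr}, Chekanov \cite{Ch2} and Oh \cite{Oh}, which we study in \S\ref{s:disc}. As in Fukaya \cite{Fu}, we regard its moduli spaces as chains in a mapping space. Our tori are not monotone, so that their holomorphic discs may change as the almost complex structure varies. We get around this in \S\ref{s:obs} by pushing the small equator slightly to one side, after which a probe displaces the fiber with almost the least possible energy. The relevant solutions then have too little energy to bubble, for any almost complex structure along a given path. Doing this on both sides of the equator gives two relations between Hopf invariants, and their difference is Proposition~\ref{prop:mu}. No virtual techniques are needed.

\medskip\noindent
{\bf Other toric manifolds}

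We do not settle Brendel's question for general toric manifolds. The Hopf invariant used here is tied to the relation $\si^2=0$ in $H^*(S^2)$, and one may ask:
\begin{itemize}
\item Does Proposition~\ref{prop:mu} hold when the small equator is replaced by the Clifford torus in a small $\C P^k$, and how small must this be?
\item What is the classification in a product of projective spaces?
\end{itemize}

\section{Symmetric probes}\label{s:probe}

\subsection{Basic notions}

A {\it symmetric probe} is a rational segment in $\De$ whose endpoints lie in the interiors of facets and whose direction is integrally transverse to both of these facets. For a facet $\{u_i=const\}$ this means that the primitive direction vector $v$ has $v_i=\pm1$. Reducing the preimage of the segment gives a $2$-sphere, and a half turn of this sphere lifts to $X$. This yields the following result.

\begin{lemma}[{\cite[Theorem~A]{Br}}]\label{le:sym}
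If $u$ and $u'$ lie on a symmetric probe, at equal distances from its two ends, then $L_u\cong L_{u'}$.
\end{lemma}

We write $\sim$ for the equivalence relation generated by such pairs $u,u'$. This is the relation in part (iii) of Theorem~\ref{thm:main}.

Fix $d<\infty$ and $m\ge1$. A point $u$ with $d(u)=d$ is determined by the numbers $z_i=u_i-d\in[0,w_i]$, where $i$ runs over the large factors. The probe in the $i$th coordinate direction replaces $z_i$ by $w_i-z_i$. Hence the $\sim$-class of $u$ depends only on the image of $z$ in the torus $\T=\prod_i\R/w_i\Z$, and does not change when we reverse the sign of a coordinate. The points with $m(u)=m$ correspond to the set $\T_m$ of points of $\T$ with exactly $m$ vanishing coordinates.

\begin{lemma}\label{le:flow}
Let $v$ be a vector with entries in $\{0,\pm1\}$, and suppose that $z$ and $z+sv$ lie in $\T_m$. Among the coordinates $i$ of $z+tv$ with $v_i\neq0$, suppose that one vanishes at $t=0$ and that no two vanish together for any $t\in[0,s]$. Then $z\sim z+sv$.
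\end{lemma}

\begin{proof}
After subdividing $[0,s]$ we may assume that none of these coordinates vanishes for $0<t<s$. The path then lifts to a segment in $\prod_i[0,w_i]$. Regard it as a segment in $\De$ and prolong it by $dv$ beyond its end and by $-dv$ beyond its start. At each end the one vanishing coordinate reaches a facet of $\De$, while every other $u_k$ stays in $(0,2a_k)$. Thus the prolonged segment is a symmetric probe, and our two points are at distance $d$ from its ends.
\end{proof}

\subsection{Changing coordinates one at a time}

The next lemma is the billiard construction of Brendel--Kim \cite{BK}.

\begin{lemma}\label{le:two}
Suppose that $z,z'\in\T_m$ agree except in coordinates $i,j$, that $(z_i,z_j)=(0,\alpha)$, and that $(z_i',z_j')$ is $(0,\beta)$ or $(\beta,0)$, where $\alpha\notin w_j\Z$. If $\alpha-\beta\in w_i\Z+w_j\Z$, then $z\sim z'$.
\end{lemma}

\begin{proof}
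The points $(0,\alpha)$, $(0,\beta)$ and $(-\beta,0)$ all lie on one line of direction $(1,1)$ in $\R/w_i\Z\times\R/w_j\Z$. If this line misses the origin, or if it is closed, we can join any two of them other than the origin by an arc that avoids the origin, and Lemma~\ref{le:flow} applies. Otherwise the origin cuts the line into two rays. These are interchanged by reversing the signs of both coordinates, so we may assume that the two points lie on the same ray.
\end{proof}

\begin{lemma}\label{le:one}
Let $z\in\T_m$ with $z_k\ne0$, and let $\Ga^k\subset\R$ be the group generated by $\Ga_0$ and by lifts of the coordinates $z_j$, $j\ne k$. If $z'\in\T_m$ differs from $z$ only in the $k$th coordinate, and $z_k'-z_k\in\Ga^k$, then $z\sim z'$.
\end{lemma}

\begin{proof}
Fix $i$ with $z_i=0$. We form a finite set $S\subset\R$ as follows. It contains $w_l$ whenever $z_l=0$. Further, for each $j\ne k$ with $z_j\ne0$, and each of the two numbers $r\in(0,w_j)$ that represent $\pm z_j$, it contains the number $s\in(0,w_i]$ congruent to $r$ modulo $w_i$. Since these two numbers $r$ add up to $w_j$, the set $S$ generates $\Ga^k$ modulo $w_k\Z$.

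We claim that for $s\in S$ the $k$th coordinate may be changed from $\alpha$ to $\alpha+s$, provided that both are nonzero in $\R/w_k\Z$. If $s=w_l$ with $z_l=0$ this is Lemma~\ref{le:two}. Otherwise $s$ comes from some $z_j$, and $0<s<\min(w_i,w_j)$. By Lemma~\ref{le:two} we may replace $z_j$ by $s$. Lemma~\ref{le:flow}, applied with $(v_i,v_j,v_k)=(1,-1,1)$ and all other entries of $v$ zero, then takes
$$
(z_i,z_j,z_k)=(0,s,\alpha)\quad\mbox{to}\quad(s,0,\alpha+s).
$$
Finally Lemma~\ref{le:two} restores the original values of $z_i$ and $z_j$. This proves the claim.

Now join $z_k$ to $z_k'$ in $\R/w_k\Z$ by nonzero steps in $\pm S$. Suppose that the path passes through $0$, with consecutive terms $s,0,t$. If $s+t\ne0$ we replace $0$ by $s+t$. If $s+t=0$ we go from $s$ to $t$ by reversing the sign. Thus $0$ can be avoided.
\end{proof}

\begin{prop}\label{prop:suff}
In Theorem~\ref{thm:main}, {\rm(iv)} implies {\rm(iii)}.
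\end{prop}

\begin{proof}
Let $z,z'\in\T_m$ correspond to $u,u'$. The $p$ nonzero coordinates of $z$ project to a vector in $(\R/\Ga_0)^p$ that agrees with $\delta(u)$ up to signs, and similarly for $z'$. Let $Q$ be the group generated by the entries of either vector. Call the set of nonzero coordinates of a point its {\it support}.

Suppose first that $Q=0$. By Lemma~\ref{le:one}, $z\sim z'$ if they have the same support. Every $j$ in either support satisfies $w_j\Z\ne\Ga_0$. If $j$ lies in the support of $z$ only, and $i$ in that of $z'$ only, choose $\alpha\in\Ga_0$ outside $w_i\Z\cup w_j\Z$; this is possible since no group is the union of two proper subgroups. Replace $z_j$ by $\alpha$, and use Lemma~\ref{le:two} to move $\alpha$ to the $i$th place. Repeating this, we make the supports equal.

Now suppose that $Q\ne0$. By Lemma~\ref{le:one} we may arrange that every coordinate in the supports has nonzero image in $Q$. Then Lemma~\ref{le:two} allows us to make the supports equal. Neither step changes the $\GL(p,\Z)$-orbits of the two vectors in $Q^p$.

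Given a vector $t\in Q^p$ whose entries generate $Q$, define a {\it filling} of $t$ to be a point of $\T_m$ with this common support, whose $k$th coordinate projects to $t_k$ if $t_k\ne0$, and to some nonzero element of $Q$ if $t_k=0$. By Lemma~\ref{le:one} any two fillings of $t$ are equivalent. Changing the sign of an entry clearly preserves their class. If $t'$ is obtained from $t$ by adding $t_j\ne0$ to $t_k$, fill all zero entries of both vectors with $t_j$. The two fillings can then be chosen to differ only in the $k$th coordinate, by an element of $\Ga^k$, and so they are equivalent. Since these operations generate $\GL(p,\Z)$, we find that $z\sim z'$.
\end{proof}

\section{Perturbed holomorphic discs}\label{s:disc}

\subsection{Basic discs and the Hopf class}\label{ss:hopf}

From now on we keep the torus fixed and vary the symplectic form. Let $X=(\C P^1)^n$ with its complex structure $J_0$, and let $L=C_1\times\dots\times C_n$ be the product of the unit circles, written additively. The group $G=\pi_2(X,L)=H_2(X,L)$ is freely generated by the classes $e_i^\pm$ of the hemispheres, which we call {\it basic}. We have $\p e_i^-=-\p e_i^+$, and $e_i^++e_i^-$ is the class of the $i$th sphere. For a set $I$ of factors, put
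$$
\La(I)={\rm span}_\Z\{e_i^+-e_i^-\,:\,i\in I\}.
$$
This is a direct summand of $G$ on which $\mu$ vanishes.

A {\it split form} $\om$ is a sum of positive area forms on the factors. Its {\it weight} is the area homomorphism $\ell:G\to\R$. Each pair $(X,L_u)$ can be identified, factor by factor, with $(X,L)$ equipped with a split form, and the terms of \S1 carry over. Thus $2a_i=\ell(e_i^++e_i^-)$, the $i$th factor is equatorial if $\ell(e_i^+)=\ell(e_i^-)$, and $d(\ell)$ is the least area of a basic class in a nonequatorial factor.

We use the following facts from Cho \cite{Cho} and Cho--Oh \cite{CO}. All $J_0$-holomorphic spheres, and discs with boundary on $L$, are regular. Their classes are nonnegative combinations of basic classes, and they are constant in each factor that does not occur in the class. For each basic class $b$ and each $x\in L$ there is exactly one unparametrized disc in class $b$ through $x$, with boundary $s\mapsto x+s\,\p b$, $s\in\R/\Z$. With the standard spin structure on $L$, all these discs count with the same sign.

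Let $D$ be the unit disc. Suppose that $\si$ is a closed $2$-form on $X$ that vanishes near $L$ and has $\si\wedge\si=0$, and that $B\in G$ has $\si(B)=0$. For a loop $U:S^1\times(D,\p D)\to(X,L)$ of discs in class $B$, define
$$
h_\si(U)=\int_{S^1\times D}\alpha\wedge U^*\si,\qquad\mbox{where } d\alpha=U^*\si .
$$
Because $\si(B)=0$, this does not depend on $\alpha$. By Stokes' theorem it defines a class $h_\si$ in the first cohomology of the space of discs in class $B$.

The examples that we need are the following. Let $\chi_j^\pm:X\to S^2$ be the projection to the $j$th factor, followed by a map of degree one that sends everything outside a compact subset of the open hemisphere $e_j^\pm$ to the base point. Let $\si_j^\pm$ be the pullback by $\chi_j^\pm$ of an area form of total area $1$. Then $\si_j^\pm(B)$ is the coefficient of $e_j^\pm$ in $B$, so that
\begin{equation}\label{eq:muj}
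\mu_j=2(\si_j^++\si_j^-)\quad\mbox{on } G.
\end{equation}
If $\si_j^\pm(B)=0$, composition with $\chi_j^\pm$ takes discs in class $B$ to the degree zero component $\Omega^2_0S^2$ of the double loop space. By Whitehead's integral formula for the Hopf invariant, $h_{\si_j^\pm}$ is the pullback of a generator of $H^1(\Omega^2_0S^2;\Z)={\rm Hom}(\pi_3(S^2),\Z)$.

\begin{lemma}\label{le:CS}
Let $\si$ and $\hat\si=\si+d\ka$ be two forms as above, with $\si(B)=\hat\si(B)=0$. Then $\ka\wedge(\si+\hat\si)$ is exact. If $\eta$ is any primitive of this form, then $\eta|_L$ is closed and
$$
h_{\hat\si}(U)-h_\si(U)=\int_{\p(S^1\times D)}U^*\eta .
$$
\end{lemma}

\begin{proof}
The form $\ka\wedge(\si+\hat\si)$ has differential $\hat\si^2-\si^2=0$ and vanishes near $L$. Since $H^3(X;\R)=0$, this gives the first two claims. Using $\alpha+U^*\ka$ as a primitive of $U^*\hat\si$, and integrating $\alpha\wedge U^*d\ka$ by parts, we find
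$$
h_{\hat\si}(U)-h_\si(U)=\int_{S^1\times D}U^*\bigl(\ka\wedge(\si+\hat\si)\bigr)-\int_{\p(S^1\times D)}\alpha\wedge U^*\ka .
$$
On the boundary torus $\alpha$ and $U^*\ka$ are closed, and both have period zero along $\p D$. Hence the last integral vanishes.
\end{proof}

\subsection{The moduli spaces}\label{ss:mod}

Let $H$ be a Hamiltonian whose time one map displaces $L$, and let $c$ be larger than its Hofer norm $\|H\|$. Identify $D\smallsetminus\{\pm1\}$ with $\R\times[0,1]$. Choose a smooth family of compactly supported functions $\beta_R:\R\to[0,1]$, $R\ge0$, each first nondecreasing and then nonincreasing, such that $\beta_0=0$ and $\beta_R=1$ on $[-R,R]$ for $R\geq1$. For an $\om$-compatible almost complex structure $J$, let $\Mm_B(J)$ be the space of pairs $(R,u)$, where $u:(D,\p D)\to(X,L)$ has class $B$ and
$$
\p_su+J\bigl(\p_tu-\beta_R(s)X_{H_t}(u)\bigr)=0 .
$$
We always add to this equation a small generic Hamiltonian term that is supported in the interior of $D$ and vanishes for $R$ near $0$. We consider only classes with $\ell(B)\le0$. The following facts are standard; see \cite{Oh,Ch2} for the estimates, \cite[Ch.~8]{MS} for transversality, and \cite{BC,FOOO1} for gluing and orientations.

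\begin{itemize}
\item[(M1)] The energy of a solution is at most $\ell(B)+c$, and $R$ is bounded.
\item[(M2)] $\Mm_B(J)$ is a manifold of dimension $n+1+\mu(B)$, oriented by a spin structure on $L$. It has no boundary unless $B=0$, in which case its boundary is the copy of $L$ formed by the constant maps at $R=0$.
\item[(M3)] Only finitely many of the $\Mm_B(J)$ are nonempty. Each is compact up to the bubbling of $J$-holomorphic discs and spheres, of total area at most $\ell(B)+c$.
\item[(M4)] A solution with one regular disc bubble, attached with transverse evaluation maps, has a collar neighborhood in the compactified space. Since all Maslov indices are even, the boundary orientation and the fiber product orientation differ by a sign that does not depend on the classes.
\end{itemize}

\begin{prop}\label{prop:Y}
Let $I$ be a set of equatorial factors and put $\La=\La(I)$.
\begin{itemize}
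\item[(i)] Some basic class in a factor outside $I$ has area at most $c$.
\item[(ii)] Suppose that there is only one such class $e=e_j^\pm$, and that $c-\ell(e)$ is less than the area of every basic class. Then
$$
Y=\bigsqcup_{B\in\La-e}\Mm_B(J_0)
$$
is a closed oriented $(n-1)$-manifold, the map $g:Y\to L/C_j$ given by $(R,u)\mapsto u(1)$ has degree $\pm1$, and
$$
\bigl\langle h_{\si_j^\mp}\cup g^*\xi,[Y]\bigr\rangle=0\qquad\mbox{for all }\xi\in H^{n-2}(L/C_j;\R).
$$
\end{itemize}
\end{prop}

\begin{proof}
We assume either the hypothesis of (ii) or that (i) fails, and in the latter case put $Y=\emptyset$. By (M3) nothing bubbles off from $Y$, so that $Y$ is closed. Again by (M3), when a sequence in $\Mm_A(J_0)$ with $A\in\La$ degenerates, either all the bubbles are constant in the factors outside $I$, or there is a single bubble and it is a disc in class $e$.

Let $P$ be a point or a circle, $q=\dim P$, and let $\gamma:P\to L$ be a smooth map. After translating $\gamma$ by a generic element of $L$, we may assume that all the fiber products below are transverse. Consider the $(q+1)$-manifold
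$$
N=\{(R,u,x)\,:\,(R,u)\in\Mm_A(J_0)\mbox{ for some }A\in\La,\;\;u(1)=\gamma(x)\}
$$
and its Gromov compactification $\overline N$.

\smallskip\noindent
{\bf Step 1:} {\it The strata of $\overline N$.}

A point of $\overline N\smallsetminus N$ has a main component $y\in\Mm_B(J_0)$ with $\mu(B)=-2k$, where $k\ge1$. The marked point $1$ may lie on a tree of bubbles. Its image $\gamma(x)$ then lies in $y(1)+T$, where $T$ is a product of $k_1\le k$ of the circles $C_i$. We take $k_1=0$ when $\gamma(x)=y(1)$. The triples $(y,\tau,x)$ with $\tau\in T$ and $y(1)+\tau=\gamma(x)$ form a manifold of dimension
$$
(n+1-2k)+k_1+q-n=q+1-2k+k_1 .
$$
This is negative unless $(k,k_1)=(1,1)$, or $q=1$ and $(k,k_1)$ is $(1,0)$ or $(2,2)$. In these last two cases the dimension is zero, and any further degeneration of $y$ makes it negative. Hence only finitely many $y$ occur in them; call these {\it exceptional}.

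In the case $(k,k_1)=(1,1)$ there is a single bubble, of some basic class $b$, and it carries the marked point. The corresponding strata are
$$
Z(B,b)=\{(y,s,x)\in\Mm_B(J_0)\times(0,1)\times P\,:\,y(1)+s\,\p b=\gamma(x)\},
$$
where $B+b\in\La$. By (M4) they are boundary strata of $\overline N$. Since all basic discs have the same sign, their boundary orientations are the displayed fiber product orientations, up to one overall sign.

For $i\in I$ we have $B+e_i^+\in\La$ if and only if $B+e_i^-\in\La$. Moreover, because $\p e_i^-=-\p e_i^+$,
\begin{equation}\label{eq:inv}
Z(B,e_i^+)\to Z(B,e_i^-),\qquad(y,s,x)\mapsto(y,1-s,x),
\end{equation}
is an orientation reversing diffeomorphism. The remaining strata $Z(B,e)$ together form the fiber product $Y_\gamma=Y\times_{L/C_j}P$, with the finitely many points removed at which $y(1)=\gamma(x)$.

\smallskip\noindent
{\bf Step 2:} {\it The case $q=0$.}

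Here $\overline N$ is a compact oriented $1$-manifold. Its boundary consists of one constant disc, the points of $Y_\gamma$, and points that cancel in pairs by \eqref{eq:inv}. Hence the signed count of $Y_\gamma$ is $\pm1$. This proves (i), and shows that $\deg g=\pm1$.

\smallskip\noindent
{\bf Step 3:} {\it The case $q=1$.}

Put $\chi=\chi_j^\mp$. The classes in $\La$ and $\La-e$ do not involve $e_j^\mp$, and $\chi$ is constant on every bubble that can occur. Therefore $u\mapsto\chi\circ u$ extends to a continuous map $\overline N\to\Omega^2_0S^2$, whose value at a point with main component $y$ is $\chi\circ y$. Composing it with a map $\Omega^2_0S^2\to S^1$ that represents the Hopf class, we get $\rho:\overline N\to S^1$.

The map $\rho$ takes only finitely many values at the constant discs and at the points whose main component is exceptional. Choose an open arc $W\subset S^1$ that misses these values. Then $\rho^{-1}(W)$ is an oriented surface that maps properly to $W$, and its boundary is its intersection with the strata $Z(B,b)$. The restriction of $\rho$ to this boundary therefore has degree zero. Since \eqref{eq:inv} preserves $\rho$, the strata with $b\ne e$ cancel. Thus $\rho$ has degree zero on $Y_\gamma$. This is the required identity when $\xi$ is Poincar\'e dual to the image of $\gamma$ in $L/C_j$, and such classes span $H^{n-2}(L/C_j;\R)$.
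\end{proof}

As a first consequence we compute the displacement energy. Lower bounds of this kind for products of circles and equators were obtained by Fukaya--Oh--Ohta--Ono \cite{FOOO2} from the torsion in Floer homology.

\begin{cor}\label{cor:e}
The displacement energy of $L$ is $d(\ell)$.
\end{cor}

\begin{proof}
For the lower bound, apply Proposition~\ref{prop:Y}(i) to the set of all equatorial factors. For the upper bound, recall that a circle bounding a disc of area $a$, in a sphere of area greater than $2a$, can be displaced with energy arbitrarily close to $a$. This is displacement by a probe \cite[Lemma~2.4]{McD} in a coordinate direction.
\end{proof}

In particular, the central fiber is the only one that cannot be displaced. This is the first statement of Theorem~\ref{thm:main}.

\section{Obstructions}\label{s:obs}

Throughout this section $\phi:(X,\om)\to(X,\om')$ is a symplectomorphism between split forms that preserves $L$ and acts trivially on $H_2(X)$. We denote by $\ell$ the weight of $\om$, and assume that $d=d(\ell)<\infty$. A hat denotes pullback by $\phi$. Thus the classes $\hat e_i^\pm=\phi_*^{-1}e_i^\pm$ form a second basis of $G$, with
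\begin{equation}\label{eq:sum}
\hat e_i^++\hat e_i^-=e_i^++e_i^-,
\end{equation}
and $\hat\La(I)$, $\hat\mu_i$ and $\hat d(\ell)$ are defined using this basis. Note that $\hat\mu=\mu$, and that the numbers $a_i$ are the same for both bases.

\subsection{Varying the weight}

We first apply Chekanov's method of versal deformations \cite{Ch1}, allowing the areas of the spheres to vary as well.

\begin{lemma}\label{le:def}
For each weight $\ell_1$ close to $\ell$, the map $\phi$ is isotopic, through diffeomorphisms preserving $L$, to a symplectomorphism between split forms with weights $\ell_1$ and $\ell_1\circ\phi_*^{-1}$. Hence $d(\ell_1)=\hat d(\ell_1)$.
\end{lemma}

\begin{proof}
Choose split forms $\om_1,\om_1'$ with these weights that are close to $\om,\om'$. Then $\om_1$ and $\phi^*\om_1'$ are close, vanish on $L$, and have the same class in $H^2(X,L;\R)$. Their difference therefore has a primitive that vanishes on $TL$, and the associated Moser vector field is tangent to $L$. The last claim follows from Corollary~\ref{cor:e}.
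\end{proof}

Let $I_0$ be the set of small factors. Let $K$ and $\hat K$ be the sets of elements of the two bases that have area exactly $d$.

\begin{lemma}\label{le:class}
\begin{itemize}
\item[(i)] If $0<b\le d$ and $I=\{i:a_i<b\}$, then $\La(I)=\hat\La(I)$.
\item[(ii)] $K$ and $\hat K$ have the same image in $G/\La(I_0)$, and the same number of elements.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $b'<b$ that is larger than $a_i$ for all $i\in I$. The factors in $I$ are equatorial for $\ell$, and the basic classes in the other factors have area at least $b$. Hence, for $\ell_1$ near $\ell$, we have $d(\ell_1)>b'$ if and only if $\ell_1$ vanishes on $\La(I)$. The same holds for the second basis. By Lemma~\ref{le:def} the direct summands $\La(I)$ and $\hat\La(I)$ have the same annihilator, and so they are equal.

In particular $\La(I_0)=\hat\La(I_0)$. If $\ell_1$ is a generic weight near $\ell$ that vanishes on this group, then only the factors in $I_0$ are equatorial, for either basis. Therefore
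$$
\min_{b\in K}\ell_1(b)=d(\ell_1)=\hat d(\ell_1)=\min_{b\in\hat K}\ell_1(b).
$$
Each of the sets $K,\hat K$ is linearly independent modulo $\La(I_0)$, so each of its elements is the unique minimizer for an open set of such $\ell_1$. This proves (ii).
\end{proof}

\subsection{Small equators}

\begin{proof}[Proof of Proposition~\ref{prop:mu}]
We must show that $\hat\mu_j=\mu_j$ for $j\in I_0$. This statement involves only $\phi_*$. By Lemma~\ref{le:def} we may therefore perturb $\ell$, keeping it zero on $\La(I_0)$, and renumber the factors, so that $I_0=\{1,\dots,k\}$ and $a_1<\dots<a_k$. All elements of either basis that belong to other factors still have area greater than $a_k$.

Fix $j\le k$, and put $I=\{1,\dots,j-1\}$ and $\La=\La(I)$. Lemma~\ref{le:class}(i), applied to $I$ and to $I\cup\{j\}$, shows that $\La=\hat\La(I)$ and that
$$
\hat e_j^+-\hat e_j^-\equiv\pm(e_j^+-e_j^-)\pmod\La .
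$$
After composing $\phi$, if necessary, with the map $z\mapsto1/z$ of the $j$th factor, we may assume that the sign is $+$. Since $G/\La$ is torsion free, \eqref{eq:sum} now gives
\begin{equation}\label{eq:ej}
\hat e_j^\pm\equiv e_j^\pm\pmod\La .
\end{equation}

Write $\si^\pm=\si_j^\pm$ and $\hat\si^\pm=\phi^*\si^\pm$. Because $\phi$ is trivial on $H_2(X)$, there are $1$-forms $\ka^\pm$ with $\hat\si^\pm=\si^\pm+d\ka^\pm$. They are closed on $L$, and $\ka^\pm(\p B)=\hat\si^\pm(B)-\si^\pm(B)$ for $B\in G$. Let $\eta^\pm$ be a primitive of $\ka^\pm\wedge(\si^\pm+\hat\si^\pm)$, as in Lemma~\ref{le:CS}. Orient $C_j$ as $\p e_j^+$, and put $L^j=\prod_{i\ne j}C_i$.

\smallskip\noindent
{\bf Claim:} {\it For every loop $\gamma$ in $L^j$, both $\eta^+$ and $\eta^-$ have integral zero over $C_j\times\gamma$.}

\smallskip
We treat $\eta^-$; the other case is obtained by interchanging the signs. Put $e=e_j^+$. Change the weight so that $e$ has area $a_j-t$ and $e_j^-$ has area $a_j+t$, for some small $t>0$, and adjust $\phi$ by Lemma~\ref{le:def}. This isotopy does not change the class $h_{\hat\si^-}$. By \eqref{eq:ej}, the class $\hat e_j^+$ also has area $a_j-t$. In each basis, every other class in a factor outside $I$ has area greater than $a_j$.

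Join $J_0$ to $\hat J=\phi^*J_0$ by a path of compatible almost complex structures. By Gromov compactness there is $\eps\in(0,t)$ that is less than the area of every nonconstant sphere, or disc with boundary on $L$, that is holomorphic for some structure in this path. Having fixed $\eps$, choose a Hamiltonian $H$ on the $j$th factor that displaces $C_j$ and has
$$
\|H\|<c:=a_j-t+\eps .
$$
For $J$ in the path, let $Y(J)$ be the union of the spaces $\Mm_B(J)$ with $B\in\La-e$. By (M1) the solutions in these classes have energy at most $\eps$, and so there is no bubbling. Hence $Y(J_0)$ and $Y(\hat J)$ are cobordant through a compact manifold of discs in these classes. We orient all these spaces using the pullback by $\phi$ of the standard spin structure.

Now apply Proposition~\ref{prop:Y}(ii) to the form $\om'$ and the Hamiltonian $H\circ\phi^{-1}$, and pull the result back by $\phi$. Let $\pi:L\to L/C_j$ be the composite of $\phi$ with the projection, and put $\hat g(R,u)=\pi(u(1))$. Since $\hat\La(I)-\hat e_j^+=\La-e$, we find that
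\begin{equation}\label{eq:two}
\deg\hat g=\pm1,\qquad\bigl\langle h_{\hat\si^-}\cup\hat g^*\xi,[Y]\bigr\rangle=0\quad\mbox{for all }\xi\in H^{n-2}(L/C_j;\R),
\end{equation}
when $Y=Y(\hat J)$. By the cobordism the same holds when $Y=Y(J_0)$.

The space $Y(J_0)$ can be described explicitly. Take the perturbation of the equation to depend only on the $j$th factor. The other components of a solution are then holomorphic discs of area at most $\eps$. Hence they are constant, and so regular. It follows that
$$
Y(J_0)=V\times L^j,
$$
where $V$ is a finite set of signed solutions in the $j$th sphere, all in class $-e$. If $\nu$ is their signed count, the first part of \eqref{eq:two} says that $\nu\cdot\deg(\pi|_{L^j})=\pm1$. Thus $\nu=\pm1$, and $\pi|_{L^j}$ is an isomorphism on cohomology.

Given $v\in V$ and a loop $\gamma$ in $L^j$, consider the loop of discs $U=v\times\gamma$. Since $U^*\si^-$ is pulled back from $D$, we have $h_{\si^-}(U)=0$. Lemma~\ref{le:CS} then gives
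$$
h_{\hat\si^-}(U)=\pm\int_{C_j\times\gamma}\eta^-,
$$
with a sign independent of $v$ and $\gamma$. So $h_{\hat\si^-}$ restricts to the same class $\theta\in H^1(L^j;\R)$ on each copy of $L^j$. The second part of \eqref{eq:two} says that $\nu\langle\theta\cup\pi^*\xi,[L^j]\rangle=0$ for all $\xi$. By Poincar\'e duality $\theta=0$, which proves the claim.

\smallskip
It remains to compare $\eta^+$ with $\eta^-$. Choose a $1$-form $\la$, pulled back from the $j$th factor, with $d\la=\si^+-\si^-$, and let $\hat\la=\phi^*\la$. Then $\la\wedge\si^\pm=0$ and $\hat\la\wedge\hat\si^\pm=0$. We may take $\ka^+=\ka^-+\hat\la-\la$. With this choice
\begin{align*}
d(\la\wedge\ka^+-\ka^-\wedge\hat\la)
&=\si^+\wedge\ka^+-\si^-\wedge(\ka^+-\hat\la)+(\ka^--\la)\wedge\hat\si^+-\ka^-\wedge\hat\si^-\\
&=\ka^+\wedge(\si^++\hat\si^+)-\ka^-\wedge(\si^-+\hat\si^-).
\end{align*}
Hence we may also take $\eta^+=\eta^-+\la\wedge\ka^+-\ka^-\wedge\hat\la$. By \eqref{eq:ej}, the forms $\ka^\pm$ have period $0$ on $C_j$, while $\la$ and $\hat\la$ have period $1$. Integrating over $C_j\times\gamma$ and using the claim, we obtain
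$$
0=\int_{C_j\times\gamma}(\eta^+-\eta^-)=\int_\gamma(\ka^++\ka^-).
$$
Thus $\ka^++\ka^-$ is exact on $L$. By \eqref{eq:muj} this means that $\hat\mu_j=\mu_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The statement about the central fiber follows from Corollary~\ref{cor:e}. Clearly (i) implies (ii). By Proposition~\ref{prop:suff} and Lemma~\ref{le:sym}, (iv) implies (iii) and (iii) implies (i).

Assume (ii), and regard the symplectomorphism as a map $\phi$ of the kind studied in this section. Then $d(u)=d(u')=d$ by Corollary~\ref{cor:e}. The set $K$ has $m(u)+2\,\#\{i:a_i=d\}$ elements, and similarly for $\hat K$. Hence $m(u)=m(u')$ by Lemma~\ref{le:class}(ii).

Let $G_0\subset G$ be the subgroup generated by $H_2(X)$, by $K$, and by the classes $e_j^\pm$ with $j\in I_0$. The second basis gives the same subgroup: this follows from Lemma~\ref{le:class} together with \eqref{eq:ej}, which holds for each $j\in I_0$ up to interchanging the signs. Consider the homomorphism
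$$
\Phi=\ell-\tfrac12\,d\,\mu-\tfrac12\sum_{j\in I_0}(a_j-d)\,\mu_j\;:\;G\to\R .
$$
By Proposition~\ref{prop:mu}, it too is the same for both bases. It vanishes on the basic classes of the small factors, and equals $\ell(b)-d$ on every other basic class $b$. Therefore $\Phi(G_0)=\Ga_0$, and $\Phi$ induces a homomorphism
$$
\overline\Phi:G/G_0\to\R/\Ga_0 .
$$
The group $G/G_0$ is free of rank $p$. A basis is obtained by choosing, in each large factor with $\delta_i>0$, a basic class of area $d_i(u)$. The values of $\overline\Phi$ on this basis form the vector $\delta(u)$. In the same way the classes $\hat e_i^\pm$ provide another basis of $G/G_0$, on which the values of $\overline\Phi$ form $\delta(u')$. Hence these two vectors differ by an element of $\GL(p,\Z)$, which proves (iv).
\end{proof}

\end{document}
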